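\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{Def}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Stepping up on any graph:\\ A Hochberg counterpart for every monotone Bonferroni procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochberg's step-up test improves Holm's step-down test without changing its critical values. For unequal weights, the obvious analogues are known to lose either family-wise error rate (FWER) control or monotonicity in the p-values. We show that every sequentially rejective Bonferroni test with monotone weights, and hence every graphical test, has a step-up counterpart with neither defect. It rejects all that the step-down test rejects, evaluates at most $m(m+1)/2$ critical values for $m$ hypotheses, and controls the FWER under positive regression dependence. The weights need not sum to one. If they do, it is the only valid step-up test with monotone critical values that dominates the given procedure. We also derive compatible simultaneous confidence bounds. Finally, for equal weights and chi-square tests with two degrees of freedom, we show that the dependence assumption can be replaced by an arbitrary Gaussian correlation matrix, at every level and for every $m$.
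\end{abstract}

\section{Introduction}

The procedures of Holm (1979) and Hochberg (1988) compare the ordered p-values with the same critical values, one starting from the smallest p-value and the other from the largest. Hochberg's test rejects at least as much as Holm's, and it controls the family-wise error rate (FWER) under independence and positive dependence (Sarkar, 1998; Benjamini and Yekutieli, 2001). Holm's test has since been extended to gatekeeping strategies and to the graphical procedures of Bretz et al.\ (2009) and Burman et al.\ (2009). These extensions belong to the class of Bonferroni tests with monotone weights of Hommel et al.\ (2007); see also Goeman and Solari (2010).

No step-up theory of the same generality has been available. Tamhane and Liu (2008) studied the step-up versions of two weighted Holm procedures and found failures of FWER control and of monotonicity in the p-values. They were left with a conservative shortcut, which loses power, and the closed weighted Simes test, which has no simple stepwise form. Bretz et al.\ (2011) combined graphs with weighted Simes tests, again through a closed test with $2^m-1$ intersections. Xi and Bretz (2019) treated Hochberg's procedure with symmetric graphs for equally weighted tests. Closest to our work is the reverse graphical approach of Gou (2024), to whom the idea of building up a graph vertex by vertex is due. Its error control comes with sufficient conditions on the initial weights and the transition matrix, which the accompanying software checks (Gou and Zhang, 2020).

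In this paper we solve the problem for the whole class of Hommel et al.\ (2007), with no condition on the graph. We do not fix an ordering of the p-values. Instead we reject the largest set whose members would each be rejected by the step-down test once all other members had been removed. Our main result is that the Bonferroni condition which validates the step-down test under arbitrary dependence also validates this step-up test under positive dependence. For tests that start at the full level $\alpha$, the condition is necessary too.

Section~\ref{sec:alg} defines the step-up test and gives an algorithm and examples. Section~\ref{sec:fwer} contains the results on error control, necessity and uniqueness. Section~\ref{sec:sci} derives simultaneous confidence bounds, and Section~\ref{sec:chi} treats a model in which positive dependence need not be assumed. We close with a discussion. The proofs are collected in the Appendix.

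\section{Step-down and step-up tests with common critical values}\label{sec:alg}

Consider null hypotheses $H_i$ with p-values $p_i\in[0,1]$, $i\in I=\{1,\ldots,m\}$, and a level $\alpha\in(0,1)$. For all $i\in J\subseteq I$ let $\tau_i(J)\in[0,1]$ be a fixed critical value. It is the level available to $H_i$ when the hypotheses in $J$ are not yet rejected. We assume throughout the monotonicity condition
\begin{equation}\label{M}
\tau_i(J)\le \tau_i(J')\quad\text{for all } i\in J'\subseteq J. \tag{M}
\end{equation}
The step-down test starts with $J=I$, rejects and removes all $i\in J$ with $p_i\le\tau_i(J)$, and repeats this until nothing changes. It controls the FWER under arbitrary dependence if
\begin{equation}\label{B}
\sum_{i\in J}\tau_i(J)\le\alpha\quad\text{for all } J\subseteq I \tag{B}
\end{equation}
(Hommel et al., 2007). We call $\tau$ `exhaustive' if equality holds in \eqref{B} for all $J\ne\emptyset$. For every graph, the weights $w_i(J)$ given by the update rule of Bretz et al.\ (2009) yield critical values $\tau_i(J)=\alpha w_i(J)$ that satisfy \eqref{M} and \eqref{B}.

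\begin{Def}\label{def:sc}
Let $S\subseteq N\subseteq I$. We call $S$ `self-consistent in $N$' if
\[
p_i\le\tau_i\big((N\setminus S)\cup\{i\}\big)\quad\text{for all } i\in S.
\]
The union of all such sets is denoted by $R(N)$. The `step-up test' with critical values $\tau$ rejects the hypotheses in $R(I)$.
\end{Def}

The term is borrowed from Blanchard and Roquain (2008), whose thresholds depend on the number of rejections. For $\tau_i(J)=\alpha/|J|$, a set of size $r$ is self-consistent in $I$ if its p-values are at most $\alpha/(m-r+1)$, so we recover Hochberg's test. In the same way, the truncated Holm test of Dmitrienko et al.\ (2008) leads to their truncated Hochberg test.

The set $R(I)$ can be found by retaining hypotheses one at a time.

\begin{algorithm}[H]
\caption{Step-up algorithm for monotone critical values}\label{alg}
Initialize the set of retained hypotheses to $A=\emptyset$\;
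\While{there is an $i\notin A$ with $p_i>\tau_i(A\cup\{i\})$}{
add one such $i$ to $A$\;
}
\Return{the set $I\setminus A$ of rejected hypotheses.}
\end{algorithm}

Lemma~\ref{lem:basic} in the Appendix shows that Algorithm~\ref{alg} returns $R(I)$, whichever $i$ is chosen in each step. It also shows that $R(I)$ contains all rejections of the step-down test, and that decreasing a p-value can only enlarge it. A step needs at most $m-|A|$ critical values, so at most $m(m+1)/2$ are needed in total. For a graph, each of them takes at most $m$ applications of the usual update rule.

\medskip
\noindent\textbf{Example 1 -- Weighted Hochberg procedure.} For positive weights $w_i$, the weighted Holm test has $\tau_i(J)=\alpha w_i/\sum_{j\in J}w_j$. Algorithm~\ref{alg} retains $H_i$ when
\[
v_i:=w_i(\alpha/p_i-1)<\sum_{j\in A}w_j .
\]
We therefore sort the hypotheses so that $v_{(1)}\le\cdots\le v_{(m)}$, find the first $k$ with $v_{(k)}\ge w_{(1)}+\cdots+w_{(k-1)}$, and reject $H_{(k)},\ldots,H_{(m)}$. If there is no such $k$, nothing is rejected. Note that this ordering is in general neither that of $p_i$ nor that of $p_i/w_i$. With $\alpha=0.05$, $w=(0.5,0.3,0.2)$ and $p=(0.030,0.024,0.2)$, the weighted Holm test rejects nothing, whereas the step-up test rejects $H_1$ and $H_2$.

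\medskip
\noindent\textbf{Example 2 -- Two doses and two endpoints.} Let the primary hypotheses $H_1,H_2$ start with weight $1/2$ each and the secondary hypotheses $H_3,H_4$ with weight zero. Let the transition weights be $g_{12}=g_{13}=g_{21}=g_{24}=1/2$ and $g_{32}=g_{41}=1$. Then $\tau_1(\{1,3,4\})=\tau_2(\{2,3,4\})=3\alpha/4$. Hence both primary hypotheses are rejected as soon as both of their p-values are at most $3\alpha/4$. The step-down test cannot start unless one of them is at most $\alpha/2$.

\section{Error control under positive dependence}\label{sec:fwer}

We write $N$ for the set of true null hypotheses and $p_N=(p_i)_{i\in N}$. A set $D$ is increasing if $x\in D$ and $x\le y$ (component-wise) imply $y\in D$.

\begin{Def}\label{def:prds}
We call $p_N$ `valid and positively dependent' if, for each $i\in N$,
\begin{itemize}
\item[(i)] $\Prob(p_i\le t)\le t$ for all $t\in[0,1]$, and
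\item[(ii)] for every increasing Borel set $D\subseteq[0,1]^N$, the probability $\Prob(p_N\in D\mid p_i\le t)$ is non-decreasing in $t$ wherever it is defined.
\end{itemize}
\end{Def}

Condition (ii) follows from the positive regression dependence of Benjamini and Yekutieli (2001), in which one conditions on $p_i=t$. It covers independent p-values and one-sided normal tests with non-negative correlations. Nothing is assumed about the p-values of the false hypotheses.

\begin{theorem}\label{th:main}
Assume \eqref{M} and \eqref{B}. If $p_N$ is valid and positively dependent, then
\[
\Prob\big(R(I)\cap N\neq\emptyset\big)\le\Prob\big(R(N)\ne\emptyset\big)\le\alpha .
\]
Thus the step-up test controls the FWER strongly at level $\alpha$.
\end{theorem}

The reason is easiest to see for exhaustive $\tau$. For $i\in S\subseteq N$ and $J=(N\setminus S)\cup\{i\}$ we then have
\[
\tau_i(J)=\alpha-\sum_{j\in N\setminus S}\tau_j(J)\le\alpha-\sum_{j\in N\setminus S}\tau_j(N)=\sum_{j\in S}\tau_j(N).
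\]
A non-empty self-consistent set $S$ therefore satisfies $\max_{i\in S}p_i\le\sum_{j\in S}\tau_j(N)$. This is a rejection by the weighted Simes test of Benjamini and Hochberg (1997). So Algorithm~\ref{alg} is a shortcut for the closed weighted Simes test in the same conservative sense as Hochberg's original procedure.

This argument fails for general $\tau$, and it cannot be repaired by increasing the critical values until they are exhaustive.

\medskip
\noindent\textbf{Example 3 -- Critical values without an exhaustive completion.} Let $m=3$, $\tau_i(\{i\})=\alpha$ and
\[
\tau_1(\{1,2\})=\tau_2(\{2,3\})=\tau_3(\{1,3\})=3\alpha/4 ,
\]
and let all other critical values be $\alpha/4$. None of them can be increased without violating \eqref{M} or \eqref{B}, although $\sum_i\tau_i(I)=3\alpha/4$. At $p=(\alpha,\alpha,\alpha)$ the step-up test rejects everything, while the closed Simes test with these weights rejects nothing.

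\medskip
For the general case we replace the vector $(\tau_j(N))_{j\in N}$ by the solution of a linear program. The central step is Lemma~\ref{lem:lp} in the Appendix, which bounds the value of this program by $\alpha$.

\subsection{Necessity and uniqueness}

Condition \eqref{B} cannot be relaxed for tests that, like Hochberg's, reject all hypotheses when all p-values are at most $\alpha$.

\begin{theorem}\label{th:nec}
Assume \eqref{M} and $\tau_i(\{i\})=\alpha$ for all $i$. The step-up test controls the FWER at level $\alpha$, for every $N$ and every distribution with valid and positively dependent $p_N$, if and only if \eqref{B} holds.
\end{theorem}

\begin{corollary}\label{cor}
Let $\tau$ and $\tau'$ satisfy \eqref{M}, and let $\tau$ be exhaustive. Suppose that the step-up test with critical values $\tau'$ controls the FWER as in Theorem~\ref{th:nec}. Suppose also that, for all $p\in[0,1]^m$, it rejects every hypothesis that the step-down test with critical values $\tau$ rejects. Then $\tau'=\tau$.
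\end{corollary}

In this sense Example 1 is the only weighted Hochberg procedure. The proofs give the false hypotheses the p-value zero. If all critical values are positive, a sufficiently small positive p-value does the same job.

\section{Compatible simultaneous confidence bounds}\label{sec:sci}

Let now $H_i:\theta_i\le0$ for real parameters $\theta_i$. Let $p_i(\vartheta)$ be the p-value for $\theta_i\le\vartheta$, so that $p_i=p_i(0)$. We assume that it increases continuously and strictly from $0$ to $1$ in $\vartheta\in\mathbb{R}$, and we set $p_i^{-1}(0)=-\infty$. With $A=I\setminus R(I)$ define
\[
L_i=\begin{cases}
p_i^{-1}\big(\tau_i(A)\big) & \text{if } i\in A,\\
0 & \text{if } i\notin A\neq\emptyset,\\
\max\big\{0,\,p_i^{-1}\big(\tau_i(I)\big)\big\} & \text{if } A=\emptyset .
\end{cases}
\]
Strassburger and Bretz (2008) and Guilbaud (2008) derived bounds of this form for step-down tests, and Guilbaud (2012) gave confidence regions for Hochberg's test. The next result shows that the formula remains valid after stepping up with arbitrary monotone weights.

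\begin{theorem}\label{th:sci}
Assume \eqref{M} and \eqref{B}, and let $(p_i(\theta_i))_{i\in I}$ be valid and positively dependent under the true $\theta$. Then $L_i\ge0$ if and only if $i\in R(I)$, and
$\Prob_\theta(\theta_i>L_i\text{ for all }i\in I)\ge1-\alpha$.
\end{theorem}

\section{Equal weights under arbitrary correlation}\label{sec:chi}

Positive dependence is often difficult to verify for two-sided or omnibus tests. For two-sided normal tests with arbitrary correlations, Zhang (2026) proved the Simes inequality, and hence the validity of Hochberg's test, at levels below a cutoff that depends on $m$. For tests with two degrees of freedom we can treat Hochberg's test at all levels.

\begin{theorem}\label{th:chi}
Let $(Z_i)_{i\in N}$ be a centred, circularly symmetric complex normal vector whose covariance matrix $\Gamma$ has unit diagonal and is otherwise arbitrary. Let $p_i=\exp(-|Z_i|^2)$ for $i\in N$. Then Hochberg's test has FWER at most $\alpha$, for every $m$ and every $\alpha\in(0,1)$.
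\end{theorem}

This includes the chi-square statistics $X_i^2+Y_i^2$, where $X$ and $Y$ are independent centred real normal vectors with the same arbitrary correlation matrix. The proof does not use the Simes inequality. It bounds the indicator of `no rejection' from below by an average of product functions, whose expectations are controlled by an exact determinant identity.

\section{Summary and discussion}

Every monotone Bonferroni-based step-down test can be run in the opposite direction. The resulting test uses the same critical values, is monotone in the p-values, loses no rejection, and controls the FWER under the dependence condition commonly used for Hochberg's procedure. A graph that has been specified for a trial can therefore be used without modification.

The uniqueness in Corollary~\ref{cor} refers to step-up tests in the sense of Definition~\ref{def:sc}. For exhaustive weights the full closed Simes test can reject more, just as it does for equal weights. Theorem~\ref{th:chi} is limited to equal weights and two degrees of freedom. We have not proved it for unequal weights or for ordinary two-sided normal tests, where the determinant in the proof is replaced by its square root.

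\appendix

\section{Mathematical results for Algorithm~\ref{alg}}

\begin{lemma}\label{lem:basic}
Under \eqref{M} the following holds for every $N\subseteq I$.
\begin{itemize}
\item[(a)] $R(N)$ is self-consistent in $N$. It depends only on $p_N$ and does not shrink when p-values decrease.
\item[(b)] Algorithm~\ref{alg}, applied to the hypotheses in $N$, returns $R(N)$.
\item[(c)] $R(I)\cap N\subseteq R(N)$.
\item[(d)] Every hypothesis rejected by the step-down test lies in $R(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each $i\in R(N)$ lies in a self-consistent set $S\subseteq R(N)$. By \eqref{M},
\[
p_i\le\tau_i\big((N\setminus S)\cup\{i\}\big)\le\tau_i\big((N\setminus R(N))\cup\{i\}\big).
\]
The other claims hold because self-consistency in $N$ involves only $p_N$ and is preserved when p-values decrease.

(b) Suppose that $A\subseteq N\setminus R(N)$, which is true at the start. For $i\in R(N)$, part (a) and \eqref{M} give $p_i\le\tau_i(A\cup\{i\})$, so $i$ is not added. By induction, $A\subseteq N\setminus R(N)$ throughout. At termination $N\setminus A$ is self-consistent in $N$, so $N\setminus A\subseteq R(N)$.

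(c) Let $S=R(I)\cap N$. Since $N\setminus S\subseteq I\setminus R(I)$, part (a) and \eqref{M} show that $S$ is self-consistent in $N$.

(d) Let $S$ be the set rejected by the step-down test. Each $i\in S$ was removed from some $J\supseteq(I\setminus S)\cup\{i\}$ with $p_i\le\tau_i(J)$. By \eqref{M}, $S$ is self-consistent in $I$.
\end{proof}

\section{Mathematical results for error control}

We prove Theorem~\ref{th:main} with two lemmas. Fix $N\neq\emptyset$ and write
\[
u_i(S)=\tau_i\big((N\setminus S)\cup\{i\}\big),\qquad i\in N,\ S\subseteq N .
\]
Let $\mathcal S$ be the family of non-empty sets $S\subseteq N$ with $u_i(S)>0$ for all $i\in S$.

\begin{lemma}\label{lem:lp}
Under \eqref{M} and \eqref{B} there are numbers $a_i\ge0$, $i\in N$, with
\[
\sum_{i\in N}a_i\le\alpha\qquad\text{and}\qquad\sum_{i\in S}\frac{a_i}{u_i(S)}\ge1\quad\text{for all }S\in\mathcal S.
\]
\end{lemma}

\begin{proof}
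For $J\subseteq N$ let $\mathcal S_J=\{S\in\mathcal S:S\cap J\neq\emptyset\}$ and consider the dual pair of linear programs
\begin{align*}
(P_J)\quad&\text{minimize }\sum_{i\in J}a_i &&\text{subject to } a\ge0,\ \ \sum_{i\in S\cap J}\frac{a_i}{u_i(S)}\ge1\ \ (S\in\mathcal S_J),\\
(D_J)\quad&\text{maximize }\sum_{S\in\mathcal S_J}\mu_S &&\text{subject to } \mu\ge0,\ \ \sum_{S\in\mathcal S_J:\,i\in S}\frac{\mu_S}{u_i(S)}\le1\ \ (i\in J).
\end{align*}
Both are feasible, so both attain the same finite optimal value $v(J)$, with $v(\emptyset)=0$. We have to show that $v(N)\le\alpha$, and may assume $v(N)>0$.

Choose $J\subseteq N$ minimal with respect to inclusion such that $v(J)\ge v(N)$. Then $J\neq\emptyset$. Let $a$ and $\mu$ be optimal for $(P_J)$ and $(D_J)$, and fix $i\in J$.

We claim that some $S$ with $\mu_S>0$ satisfies $S\cap J=\{i\}$. Otherwise every $S$ with $\mu_S>0$ would meet $J\setminus\{i\}$. Then $\mu$ would be feasible for $(D_{J\setminus\{i\}})$ with the same value. This would give $v(J\setminus\{i\})\ge v(J)\ge v(N)$, contrary to the minimality of $J$.

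By complementary slackness, the constraint of $(P_J)$ for this $S$ holds with equality, which means $a_i=u_i(S)$. Since $S\cap J=\{i\}$, we have $J\subseteq(N\setminus S)\cup\{i\}$, and \eqref{M} gives $a_i\le\tau_i(J)$. This holds for every $i\in J$. Therefore, by \eqref{B},
\[
v(N)\le v(J)=\sum_{i\in J}a_i\le\sum_{i\in J}\tau_i(J)\le\alpha. \qedhere
\]
\end{proof}

The second lemma is the dependency control argument of Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008). We include its short proof.

\begin{lemma}\label{lem:dc}
Let $p_N$ be valid and positively dependent. Let $Y\ge0$ be a measurable, component-wise non-increasing function of $p_N$ with finitely many values. Then
$\E\big[Y^{-1}\mathbf 1\{p_i\le Y,\ Y>0\}\big]\le1$ for each $i\in N$.
\end{lemma}

\begin{proof}
Let $y_1<\cdots<y_r$ be those positive values of $Y$ for which $\Prob(p_i\le y_k)>0$. The other values contribute nothing. Write $\Prob_k=\Prob(\,\cdot\mid p_i\le y_k)$. By Definition~\ref{def:prds}(i), the expectation is at most $\sum_k\Prob_k(Y=y_k)$. The events $\{Y\le y\}$ are increasing in $p_N$. So (ii) gives, for $k\ge2$,
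\[
\Prob_k(Y=y_k)\le\Prob_k(Y\le y_k)-\Prob_k(Y\le y_{k-1})\le\Prob_k(Y\le y_k)-\Prob_{k-1}(Y\le y_{k-1}).
\]
Moreover $\Prob_1(Y=y_1)\le\Prob_1(Y\le y_1)$. The sum telescopes to at most $\Prob_r(Y\le y_r)\le1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}

The first inequality is Lemma~\ref{lem:basic}(c). For the second, put $Y_i=u_i(R(N))$. By Lemma~\ref{lem:basic}(a) and \eqref{M}, each $Y_i$ is a non-increasing function of $p_N$ with finitely many values, and $p_i\le Y_i$ for $i\in R(N)$. Almost surely $p_i>0$ for all $i\in N$, and in that case a non-empty $R(N)$ belongs to $\mathcal S$. With the numbers $a_i$ of Lemma~\ref{lem:lp} we obtain, almost surely,
\[
\mathbf 1\{R(N)\ne\emptyset\}\le\sum_{i\in R(N)}\frac{a_i}{Y_i}\le\sum_{i\in N}a_i\,Y_i^{-1}\mathbf 1\{p_i\le Y_i,\ Y_i>0\}.
\]
By Lemma~\ref{lem:dc}, the expectation of the right-hand side is at most $\sum_i a_i\le\alpha$. \qed

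\subsection*{Proof of Theorem~\ref{th:nec}}

Sufficiency is Theorem~\ref{th:main}. For necessity, suppose that $\sigma:=\sum_{i\in N}\tau_i(N)>\alpha$ for some $N$. Let the hypotheses in $N$ be true and set $p_j=0$ for $j\notin N$.

Fix $\varepsilon\in(0,\alpha)$ and put $\pi=(\alpha-\varepsilon)/(1-\varepsilon)$. We draw a state, which is $0$ with probability $\pi$ and $1$ otherwise. Given the state, the $p_i$, $i\in N$, are independent and identically distributed:
\begin{itemize}
\item In state $0$ they are uniform on $[0,\alpha]$.
\item In state $1$ they are uniform on $[0,\alpha]$ with probability $\varepsilon$, and uniform on $(\alpha,1]$ otherwise.
\end{itemize}
Because $\pi+(1-\pi)\varepsilon=\alpha$, each $p_i$ is uniform on $[0,1]$.

The conditional probability of state $1$ given $p_i=t$ is constant for $t\le\alpha$ and equals one for $t>\alpha$. The other p-values are stochastically larger in state $1$ than in state $0$. Hence $\Prob(p_N\in D\mid p_i=t)$ is non-decreasing in $t$ for increasing $D$. So is its average over $[0,t]$, which verifies Definition~\ref{def:prds}.

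In state $0$ the set $I$ is self-consistent in $I$, so a false rejection occurs. In state $1$, if $p_i\le\tau_i(N)$ for some $i\in N$, then $(I\setminus N)\cup\{i\}$ is self-consistent in $I$, and again a false rejection occurs. Since $\tau_i(N)\le\tau_i(\{i\})=\alpha$, the FWER is at least
\[
\pi+(1-\pi)\Big[1-\prod_{i\in N}\Big(1-\frac{\varepsilon\,\tau_i(N)}{\alpha}\Big)\Big]
=\alpha+(1-\pi)\Big[\varepsilon\Big(\frac{\sigma}{\alpha}-1\Big)+O(\varepsilon^2)\Big].
\]
This exceeds $\alpha$ for small $\varepsilon$. \qed

\subsection*{Proof of Corollary~\ref{cor}}

If only $H_k$ is true, with uniform $p_k$ and all other p-values zero, the step-up test with $\tau'$ has FWER $\tau'_k(\{k\})$. Thus $\tau'_k(\{k\})\le\alpha$, and by \eqref{M} this test never rejects a p-value equal to one.

Fix $i\in J$. Let $p_j=0$ for $j\notin J$, $p_i=\tau_i(J)$, and $p_k=1$ for $k\in J\setminus\{i\}$. The step-down test with $\tau$ rejects $(I\setminus J)\cup\{i\}$. So the step-up test with $\tau'$ rejects exactly this set, and self-consistency gives $\tau_i(J)=p_i\le\tau_i'(J)$.

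Hence $\tau'\ge\tau$, and in particular $\tau'_i(\{i\})=\alpha$ for all $i$. By Theorem~\ref{th:nec}, $\tau'$ satisfies \eqref{B}. As $\tau$ is exhaustive, $\tau'=\tau$. \qed

\section{Mathematical results for the confidence bounds}

\subsection*{Proof of Theorem~\ref{th:sci}}

Each $i\in A$ was added by Algorithm~\ref{alg} to some $A'\subseteq A$. Hence $p_i>\tau_i(A'\cup\{i\})\ge\tau_i(A)$, so that $L_i<0$. For $i\notin A$ we have $L_i\ge0$ by definition. This proves the first claim.

Let $N=\{i:\theta_i\le0\}$ and $q_i=p_i(\theta_i)$. If $N=\emptyset$, then $\theta_i\le L_i$ is possible only if $A=\emptyset$ and $q_i\le\tau_i(I)$. By \eqref{B}, the probability that this happens for some $i$ is at most $\alpha$.

Now let $N\ne\emptyset$, and let $R_q(N)$ be the set of Definition~\ref{def:sc} computed from $q_N$. The subvector $q_N$ is valid and positively dependent, so $\Prob(R_q(N)\neq\emptyset)\le\alpha$ by Theorem~\ref{th:main}. It remains to show that $\theta_i\le L_i$ for some $i$ implies $R_q(N)\neq\emptyset$.

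If $R(I)\cap N\ne\emptyset$, this follows from Lemma~\ref{lem:basic}(a) and (c), because $q_j\le p_j$ for $j\in N$. Otherwise $N\subseteq A$, so $A\neq\emptyset$ and all bounds are at most zero. Then $\theta_i\le L_i$ forces $i\in N$ and $q_i\le\tau_i(A)\le\tau_i(N)$. Thus $\{i\}$ is self-consistent in $N$ for $q_N$. \qed

\section{Mathematical results for two degrees of freedom}

Let $n=|N|\ge1$. Write $\Gamma_F$ for the principal submatrix of $\Gamma$ indexed by $F\subseteq N$, with $\det\Gamma_\emptyset=1$. We use two standard facts for a diagonal matrix $K$ with entries $k_i\ge0$:
\begin{equation}\label{eq:lap}
\E\prod_{i\in N}p_i^{k_i}=\frac1{\det(\mathrm{Id}+\Gamma K)},\qquad
\det(\mathrm{Id}+\Gamma K)=\sum_{F\subseteq N}\det\Gamma_F\prod_{i\in F}k_i .
\end{equation}
The first is the Laplace transform of $(|Z_i|^2)_{i\in N}$. It shows in particular that each $p_i$ is uniform. Expanding such a transform in principal minors is also the basis of the proof of the Gaussian correlation inequality by Royen (2014).

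\begin{lemma}\label{lem:id}
Let $f_i$, $i\in N$, be non-negative, non-decreasing Lipschitz functions on $[0,1]$. Then
\[
\E\prod_{i\in N}\big(f_i(p_i)+p_if_i'(p_i)\big)\ge\prod_{i\in N}f_i(1).
\]
\end{lemma}

\begin{proof}
We first show, for arbitrary Lipschitz functions, that
\begin{equation}\label{eq:id}
\E\sum_{F\subseteq N}\det\Gamma_F\prod_{i\in F}p_if_i'(p_i)\prod_{i\in N\setminus F}f_i(p_i)=\prod_{i\in N}f_i(1).
\end{equation}
For monomials $f_i(t)=t^{k_i}$, both sides equal one by \eqref{eq:lap}. Both sides are linear in each $f_i$, so \eqref{eq:id} holds for polynomials.

In general, choose polynomials $g_{i,r}$ that are uniformly bounded on $[0,1]$ and converge to $f_i'$ almost everywhere. The polynomials $f_i(1)-\int_t^1g_{i,r}(s)\,ds$ then converge uniformly to $f_i$. Since each $p_i$ is uniform, \eqref{eq:id} follows by dominated convergence.

Under the assumptions of the lemma, all products in \eqref{eq:id} are non-negative. Hadamard's inequality gives $\det\Gamma_F\le1$. Replacing each determinant by one proves the claim.
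\end{proof}

\subsection*{Proof of Theorem~\ref{th:chi}}

For $j=1,\ldots,n$ let $f_j(t)=\min\{1,\max\{0,\,j-\alpha/t\}\}$, with $f_j(0)=0$. These functions satisfy the assumptions of Lemma~\ref{lem:id}, with $f_1(1)=1-\alpha$ and $f_j(1)=1$ for $j\ge2$. Reading $\alpha/0$ as $\infty$, the function $f_j(t)+tf_j'(t)$ is almost everywhere equal to
\[
h_j(t)=\begin{cases}0 & \text{if } t\le\alpha/j,\\ j & \text{if } \alpha/j<t\le\alpha/(j-1),\\ 1 & \text{if } t>\alpha/(j-1).\end{cases}
\]
For $J\subseteq N$ with $|J|=k$, let $G(J)$ be the average of $\prod_{j=1}^k h_j(p_{i_j})$ over all $k!$ orderings $(i_1,\ldots,i_k)$ of $J$. Applying Lemma~\ref{lem:id} to each ordering of $N$ gives
\begin{equation}\label{eq:EG}
\E\,G(N)\ge1-\alpha .
\end{equation}

We show by induction on $k$ that $G(J)\le1$. For $k=1$ this holds because $h_1\le1$. For $k\ge2$,
\[
G(J)=\frac1k\sum_{l\in J}h_k(p_l)\,G(J\setminus\{l\}).
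\]
If no p-value in $J$ lies in $(\alpha/k,\alpha/(k-1)]$, then all $h_k(p_l)\le1$ and so $G(J)\le1$. Suppose instead that $p_i$ lies in this interval for some $i\in J$. Then $h_j(p_i)=0$ for all $j\le k-1$, so $G(J\setminus\{l\})=0$ for every $l\neq i$. Only the term $l=i$ remains, and $G(J)=G(J\setminus\{i\})\le1$.

If $G(N)>0$, some ordering of $N$ satisfies $p_{i_j}>\alpha/j$ for all $j$. Algorithm~\ref{alg} with $\tau_i(J)=\alpha/|J|$ can then retain all hypotheses of $N$ in this order, and $R(N)=\emptyset$ by Lemma~\ref{lem:basic}(b). We have thus shown that $G(N)\le\mathbf 1\{R(N)=\emptyset\}$. By \eqref{eq:EG} and Lemma~\ref{lem:basic}(c), the FWER is at most $\alpha$. \qed

\end{document}
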